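\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newtheorem*{rema}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}

\title{\bf Pentagrams and the least modulus\\ of a non-trivial knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

The modulus of a knot is the largest conformal thickness of a region between two spheres that the knot crosses four times. Langevin and O'Hara proved that it is bounded away from zero on non-trivial knots. We show that the optimal bound is $\arccosh(2+\sqrt5)$, and that it is attained by a $(2,3)$-torus knot on a torus of revolution, as they had asked. The lower bound comes from a new existence theorem: every point of a non-trivial knot lies on a circle that meets the knot in five points in the order of a pentagram.

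\tableofcontents

\bigskip
\noindent{\bf keywords:} knot, modulus, conformal geometry, quadrisecant, Ptolemy ratio.

\section{Introduction.}

By the theorem of F\'ary \cite{Fa} and Milnor \cite{Mi}, the total curvature of a closed curve jumps when the curve is knotted. In 1994 Freedman, He and Wang \cite{FHW} obtained such a jump for a conformally invariant energy.

In 2004 Langevin and O'Hara \cite{LO} introduced another conformal invariant, the {\it modulus} $\rho(K)$ of a knot $K$. They proved that there is a constant $a>0$ with $\rho(K)>a$ for all non-trivial knots, and deduced a jump for their {\it measure of acyclicity}. Their proof uses successive polygonal approximations and needs a very small threshold; $10^{-4}$ is the value suggested. They asked whether the modulus of non-trivial knots is least at a $(2,3)$-torus knot on a torus of revolution.

For two-component links the corresponding problem is solved. Langevin and Moniot \cite{LM} showed that a non-split link has $\cosh\rho\ge3$, and Moniot \cite{Mo} showed that equality holds only for the conformal images of the standard Hopf link. For knots we know of no improvement on \cite{LO}.

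In this paper we solve the problem for knots. We prove that {\it every non-trivial knot satisfies
$$
\rho(K)\ \ge\ \rho_0:=\arccosh(2+\sqrt5)=2.1225\ldots,
$$
and that equality holds for the $(2,3)$-torus knot
$$
t\mapsto\left(\sqrt{3/5}\,e^{2it},\ \sqrt{2/5}\,e^{3it}\right)\in S^3\subset\CC^2
$$}%
(Theorems \ref{lower} and \ref{upper}). The number $\rho_0$ is the distance between non-adjacent sides of the regular ideal pentagon in the hyperbolic plane. The constant for links is the same quantity for the regular ideal quadrilateral.

The lower bound is deduced from a theorem on circles meeting a knot in five points, which belongs to the theory of quadrisecants. Pannwitz \cite{Pa} and Kuperberg \cite{Ku} showed that a non-trivial knot meets some line four times, and Denne \cite{De} showed that the four points can be taken in alternating order. Budney, Conant, Scannell and Sinha \cite{BCSS} expressed the coefficient $c_2$ of the Conway polynomial of a generic open knot as a signed count of the lines that meet it in the order $3,1,4,2$. Flowers \cite{Fl} recast this as a count of the circles that meet a closed knot in the order of a pentagram, which he calls satanic circles. These formulae produce pentagrams when $c_2\ne0$. We prove that every non-trivial knot has a pentagram through each of its points (Theorem \ref{penta}). Denne's theorem does not give this, because it does not say which of the four arcs cut out by the line contains the point at infinity.

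\medskip
The sections are as follows.

In section 2 we recall the modulus and express it by the Ptolemy ratio of four points.

In section 3 we prove the existence of pentagrams.

In section 4 we deduce the lower bound for the modulus, and an explicit lower bound for the measure of acyclicity.

In section 5 we compute the modulus of the torus knot above. We also show that, in contrast with links, the minimizer is not unique up to conformal transformations, and that $\rho_0$ is the infimum of the modulus for every connected sum of trefoils.

Section 6 is an appendix containing an elementary inequality used in section 5.

\medskip
A knot will always be a closed curve of class $C^1$ embedded in $S^3$, and no genericity is assumed. We view $S^3$ either as $\RR^3\cup\{\infty\}$ or as the unit sphere of $\CC^2$. Lines and planes count as circles and spheres. We write $\ph=(1+\sqrt5)/2$, so that $\ph^3=1+2\ph=2+\sqrt5$.

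\section{The modulus and the Ptolemy ratio.}

\subsection{Zones.}

The following definitions are those of \cite{LO}.

\begin{defi}
(1) A {\it zone} $Z$ is the closed region of $S^3$ between two disjoint spheres. It is conformally equivalent to $\{1\le|x|\le R\}$ for a unique $R>1$, and its {\it modulus} is $\rho(Z)=\log R$.

(2) A {\it cross-strand} of a knot $K$ is an arc of $K\cap Z$ with one end on each boundary sphere. The zone is {\it non-trivial} for $K$ if it contains four cross-strands with disjoint interiors.

(3) The {\it modulus} $\rho(K)$ is the supremum of the moduli of the non-trivial zones, or $0$ if there is none. The infimum of $\rho$ over the isotopy class of $K$ is written $\rho([K])$.

(4) A zone $Z$ {\it separates} $(x_1,x_2,x_3,x_4)$ if $x_1,x_3$ lie in one of the two balls that form $S^3\setminus\operatorname{Int}Z$, and $x_2,x_4$ lie in the other.
\end{defi}

\subsection{The Ptolemy ratio of four points.}

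For four distinct points put
$$
\lambda(x_1,x_2,x_3,x_4)=\frac{|x_1-x_2||x_3-x_4|+|x_2-x_3||x_4-x_1|}{|x_1-x_3||x_2-x_4|}.
$$
This is a sum of absolute values of two cross-ratios, so it is conformally invariant. It can be computed with the distance of $\RR^3$, omitting the factors that contain $\infty$, or with the distance of $\CC^2$. It is unchanged by cyclic permutations of the points.

The next lemma is a form of a formula in the appendix of \cite{LO}.

\begin{lemm}\label{four}
If a zone $Z$ separates $(x_1,x_2,x_3,x_4)$, then $\cosh\rho(Z)\le\lambda(x_1,x_2,x_3,x_4)$. If $\lambda>1$, equality holds for some separating zone.
\end{lemm}

\begin{proof}
The four points lie on a sphere. The cross-ratio $(z-1)^2/(z+1)^2$ of $(1,z,-1,-z)$ takes every value in $\CC\setminus\{0,1\}$. We may therefore assume that our points are $1,z,-1,-z$ in $\CC\subset\RR^3$, with $|z|\ge1$. Then
$$
\lambda=\frac{|z-1|^2+|z+1|^2}{4|z|}=\cosh\log|z|,
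$$
and the zone $\{1\le|x|\le|z|\}$ gives equality.

Regard $\RR^3$ as the boundary of the hyperbolic space $\RR^3\times(0,\infty)$. The two balls complementary to a separating zone $Z$ bound half-spaces at distance $\rho(Z)$ from each other. These half-spaces contain the geodesics $x_1x_3$ and $x_2x_4$, hence the points $(0,1)$ and $(0,|z|)$. So $\rho(Z)\le\log|z|$.
\end{proof}

\begin{prop}\label{ptolemy}
For every knot $K$,
$$
\cosh\rho(K)=\sup\lambda(x_1,x_2,x_3,x_4),
$$
the supremum being taken over distinct points in this cyclic order on $K$.
\end{prop}

\begin{proof}
If $Z$ separates such a 4-tuple, each of the four arcs between consecutive points contains a cross-strand, so $Z$ is non-trivial. Conversely, if $Z$ is non-trivial, then in one turn along $K$ we pass at least four times from one boundary sphere to the other. Hence there are four points in cyclic order lying alternately on the two spheres, and $Z$ separates them. Now apply Lemma \ref{four}.
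\end{proof}

For plane curves this supremum is known as the Ptolemy constant; see \cite{HK}.

\section{Pentagrams.}

\subsection{The pentagrams of a knot.}

\begin{defi}
A {\it pentagram} of $K$ consists of five distinct points $x_1,\dots,x_5$, in this cyclic order on $K$, that lie on a circle in the cyclic order $x_1,x_3,x_5,x_2,x_4$. It is {\it regular} if the five points are conformally equivalent to the vertices of a regular pentagon.
\end{defi}

When $x_5=\infty$, the condition says that the other four points lie on a line in the order $x_3,x_1,x_4,x_2$.

\begin{theo}\label{penta}
Every point of a non-trivial knot belongs to a pentagram.
\end{theo}

As in Pannwitz's work on trisecants, we look at the knot from one of its own points. We let this point travel along the knot. Meanwhile we slide the part already travelled along the lines of sight, so that it always has a descending diagram. Only a pentagram can force this part to run into the rest of the knot.

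\subsection{Tangles in a zone.}

Put $W=S^2\times[0,1]$. A {\it string} is a $C^1$ embedding $s\mapsto(v(s),h(s))$ of $[0,1]$ in $W$ such that $h(0)=0$, $h(1)=1$, $0<h<1$ on $(0,1)$, and $h'(0),h'(1)>0$. It is {\it monotone} if $h'>0$ everywhere. A {\it tangle} is a pair $(A,B)$ of disjoint strings.

Identify $W$ with a zone centered at $0$, and join the ends of the strings radially to $0$ and to $\infty$. The resulting closed curve is the {\it closure} of the tangle. By isotopy extension, its knot type is constant in a family of tangles that is continuous in the $C^1$ topology. The ends of the strings may move in such a family.

If both strings are monotone, the closure is trivial. Indeed, parametrize them as $(v_A(s),s)$ and $(v_B(s),s)$. The tangles formed by $(v_A(\mu s),s)$ and $(v_B(\mu s),s)$, $0\le\mu\le1$, deform them to two radial segments.

\begin{defi}
Let $(A,B)$ be a tangle with $A(s)=(v(s),h(s))$. An {\it obstruction} consists of parameters $s<s'$ and a point $(v,b)$ of $B$ such that
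$$
v(s)=v(s')=v\qquad\text{and}\qquad h(s')<b<h(s).
$$
\end{defi}

\begin{lemm}\label{comb}
Let $(A_y,B_y)$, $y_0\le y\le y_1$, be a $C^1$-continuous family of tangles without obstructions. Suppose that

{\rm(1)} $A_{y_0}$ is monotone;

{\rm(2)} $B_{y_1}$ is monotone, and $A_{y_1}$ and $B_{y_1}$ have disjoint projections to $S^2$.

\noindent Then the closure of $(A_{y_0},B_{y_0})$ is trivial.
\end{lemm}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{penta}]
Send the given point to $\infty$, and suppose that it belongs to no pentagram. Let $f:\RR\to\RR^3$ parametrize $K\setminus\{\infty\}$ by arc-length. Since $K$ is of class $C^1$ at $\infty$, the vector $f'(t)$ tends to one and the same unit vector $e$ as $t\to\pm\infty$.

Choose $T>0$ so that $f'(t)$ makes an angle less than $\pi/6$ with $e$ for $|t|\ge T$. The same is then true of $f(t')-f(t)$ when $T\le t<t'$ or $t<t'\le-T$. Choose $Y\ge T$ so large that $\langle f(Y),e\rangle>\langle f(t),e\rangle$ for all $t<Y$.

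For $y\in[-Y,Y]$ consider the function $r_y(t)=|f(t)-f(y)|$. There are $\delta>0$ and $T'$, independent of $y$, such that $r_y'(t)\ne0$ when $0<|t-y|\le\delta$ or $|t|\ge T'$. For the remaining $t$, by compactness, $r_y(t)$ lies between two positive constants independent of $y$. Hence there are $0<\ep<R$ with the following property: each sphere with center $f(y)$ and radius at most $\ep$ or at least $R$ meets each of the arcs $f((-\infty,y))$ and $f((y,\infty))$ exactly once, and transversally.

Identify the zone $\{\ep\le|x-f(y)|\le R\}$ with $W$ by
$$
x\mapsto\left(\frac{x-f(y)}{|x-f(y)|},\ \frac{|x-f(y)|-\ep}{R-\ep}\right).
$$
Let $A_y$ and $B_y$ be the parts of $f((-\infty,y))$ and $f((y,\infty))$ in this zone. We parametrize both affinely in $t$, starting from the inner sphere, so that $A_y$ is traversed backwards. This is a $C^1$-continuous family of tangles. In each of the two complementary balls, $K$ consists of two arcs issuing from the center ($f(y)$ or $\infty$) and transverse to the concentric spheres, so it is an unknotted arc there. Thus the closure of $(A_y,B_y)$ has the knot type of $K$.

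An obstruction for $(A_y,B_y)$ would give $t_1<t_2<y<t_4$ such that $f(y)$, $f(t_1)$, $f(t_4)$, $f(t_2)$ lie on a ray in this order. Together with $\infty$ these points would form a pentagram. So there is no obstruction.

By the choice of $T$, the strings $A_{-Y}$ and $B_Y$ are monotone. By the choice of $Y$, the projections of $A_Y$ and $B_Y$ lie in the disjoint hemispheres $\langle v,e\rangle<0$ and $\langle v,e\rangle>0$. Lemma \ref{comb} shows that $K$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comb}]
Write $A_y(s)=(v_y(s),h_y(s))$. Let $\mathcal D$ be the convex set of $C^1$ functions $H:[0,1]\to[0,1]$ with $H(0)=0$, $H(1)=1$ and $H'>0$. Call $H\in\mathcal D$ {\it admissible at} $(y,v)\in[y_0,y_1]\times S^2$ if
\begin{equation}\label{adm}
(H(s)-b)\,(h_y(s)-b)>0\qquad\text{whenever } v_y(s)=v \text{ and } (v,b)\in B_y.
\end{equation}
We need three facts.

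\smallskip
(a) {\it The functions admissible at $(y,v)$ form a convex set.} This is clear from (\ref{adm}).

\smallskip
(b) {\it For a fixed $H$, the set of $(y,v)$ at which $H$ is admissible is open.} Indeed, let $(y_n,v_n)\to(y,v)$, and let $s_n,b_n$ violate (\ref{adm}) at $(y_n,v_n)$. Any limit point of $(s_n,b_n)$ violates (\ref{adm}) at $(y,v)$.

\smallskip
(c) {\it At each $(y,v)$ some function is admissible.} The sets
$$
\mathcal A=\{s\mid v_y(s)=v\},\qquad \mathcal B=\{b\mid (v,b)\in B_y\}
$$
are compact, and $h_y(\mathcal A)$ misses $\mathcal B$. If $\mathcal A$ is empty, any $H$ will do. Otherwise $h_y(\mathcal A)$ meets finitely many components $I_1<\dots<I_k$ of $[0,1]\setminus\mathcal B$, and the sets $\mathcal A_j=\mathcal A\cap h_y^{-1}(I_j)$ are compact and disjoint. There is a point of $\mathcal B$ between $I_j$ and $I_{j+1}$, so the absence of obstructions gives
$$
\max\mathcal A_j<\min\mathcal A_{j+1}\qquad(1\le j<k).
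$$
Moreover $0\in I_1$ if $0\in\mathcal A$, and $1\in I_k$ if $1\in\mathcal A$. Hence there is an $H\in\mathcal D$ with $H(\mathcal A_j)\subset I_j$ for all $j$. It is admissible.

\smallskip
By (b) and (c) there are $H_1,\dots,H_m\in\mathcal D$ and a smooth partition of unity $\chi_1,\dots,\chi_m$ on $[y_0,y_1]\times S^2$ such that $H_i$ is admissible on the support of $\chi_i$. By (a), the function
$$
H_{y,v}=\sum_i\chi_i(y,v)H_i
$$
is admissible at $(y,v)$. Put
\begin{equation}\label{tilde}
\tilde A_y(s)=\bigl(v_y(s),\,H_{y,v_y(s)}(s)\bigr).
\end{equation}
This is the image of the string $s\mapsto(v_y(s),s)$ under the diffeomorphism $(v,s)\mapsto(v,H_{y,v}(s))$ of $W$, so it is a string. It misses $B_y$ by (\ref{adm}). Therefore $(\tilde A_y,B_y)$ is a $C^1$-continuous family of tangles.

At $y=y_0$ the function $h_{y_0}$ belongs to $\mathcal D$ by (1), and it is admissible at every $(y_0,v)$. Replacing $H_{y_0,v}$ by $(1-\mu)H_{y_0,v}+\mu h_{y_0}$ in (\ref{tilde}), for $0\le\mu\le1$, deforms $(\tilde A_{y_0},B_{y_0})$ through tangles to $(A_{y_0},B_{y_0})$.

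At $y=y_1$ condition (\ref{adm}) is empty by (2). In the same way we can deform all the $H_{y_1,v}$ to the identity function. This gives a tangle with two monotone strings, whose closure is trivial.
\end{proof}

\section{The jump for non-trivial knots.}

In this section we place a pentagram so that $x_5=\infty$. The points $x_3,x_1,x_4,x_2$ then lie in this order on a line, and we put
$$
a=|x_3-x_1|,\qquad b=|x_1-x_4|,\qquad c=|x_4-x_2|.
$$

\subsection{The jump of the modulus.}

\begin{theo}\label{lower}
A non-trivial knot $K$ satisfies $\cosh\rho(K)\ge2+\sqrt5$. If equality holds, all the pentagrams of $K$ are regular.
\end{theo}

\begin{proof}
By Theorem \ref{penta}, $K$ has a pentagram. For any pentagram,
$$
\lambda(x_1,x_3,x_4,x_5)=1+\frac{2a}b,\qquad
\lambda(x_1,x_2,x_4,x_5)=1+\frac{2c}b,
$$
$$
\lambda(x_1,x_2,x_3,x_4)=1+2\left(\frac ba+\frac bc+\frac{b^2}{ac}\right).
$$
If the first two numbers are at most $1+2\ph$, then $b/a$ and $b/c$ are at least $\ph^{-1}$, and the third number is at least $1+2(2\ph^{-1}+\ph^{-2})=1+2\ph$. So the largest of the three is at least $1+2\ph=2+\sqrt5$, with equality only if $a=c=\ph b$. Proposition \ref{ptolemy} gives the bound.

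In a regular pentagon the diagonals are $\ph$ times the sides, so each of the three ratios equals $\ph^2+\ph=1+2\ph$. Hence the configuration $a=c=\ph b$ is the regular one.
\end{proof}

\subsection{The jump of the measure of acyclicity.}

The spheres of $\RR^3$, with center $x$ and radius $r$, carry the conformally invariant measure $d\Sigma=r^{-4}dx\,dr$. The {\it measure of acyclicity} $\mathit{mnts}(K)$ of \cite{LO} is the integral of $\binom n2$ over the spheres that meet $K$ in $2n\ge4$ points. We count spheres without orientation; counting both orientations doubles all values.

\begin{theo}\label{mnts}
For a non-trivial knot $K$, the spheres that meet $K$ in at least four points have measure at least $\frac{20\pi}3\log\ph$. In particular
$$
\mathit{mnts}(K)\ge\frac{20\pi}3\log\ph=10.07\ldots
$$
\end{theo}

\begin{proof}
Take the line of a pentagram as first axis. The sphere with center $(\xi,w)\in\RR\times\RR^2$ and radius $\sqrt{|w|^2+s^2}$ meets it at $\alpha=\xi-s$ and $\beta=\xi+s$. Integrating over $w$, we find that $d\Sigma$ induces on the pairs $\alpha<\beta$ the measure
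$$
\left(\int_{\RR^2}\frac{s\,dw}{(|w|^2+s^2)^{5/2}}\right)d\xi\,ds=\frac{2\pi}{3s^2}\,d\xi\,ds=\frac{4\pi}3\,\frac{d\alpha\,d\beta}{(\beta-\alpha)^2}.
$$
The pentagram cuts its circle into five arcs. Suppose that $\alpha$ and $\beta$ lie in two non-adjacent arcs. The sphere then separates two points that are adjacent on the circle from the other three. These two points are not consecutive on $K$, so the sphere meets $K$ at least four times.

The integrals of $(\beta-\alpha)^{-2}$ over the five pairs of non-adjacent arcs are the logarithms of
$$
\frac{a+b}a,\quad\frac{a+b+c}{a+b},\quad\frac{(a+b)(b+c)}{b(a+b+c)},\quad\frac{a+b+c}{b+c},\quad\frac{b+c}c.
$$
Normalize $b=1$ and put $g=\sqrt{ac}$. The product of these five numbers is
$$
\left(1+\frac1a\right)\left(1+\frac1c\right)(1+a+c)\ge\left(1+\frac1g\right)^2(1+2g).
$$
The right-hand side is least at $g=\ph$, where it equals $\ph^5$.
\end{proof}

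We do not claim that this constant is optimal.

\section{Knots of least modulus.}

\subsection{The modulus of a $(2,3)$-torus knot.}

Let $K_0\subset S^3\subset\CC^2$ be the trefoil
$$
\gamma(t)=\left(\sqrt{3/5}\,e^{2it},\ \sqrt{2/5}\,e^{3it}\right),\qquad t\in\RR/2\pi\mathbb Z.
$$
The stereographic projection from $(1,0)$ maps it to a $(2,3)$-torus knot on a torus of revolution. If $\gamma(t)=(z,w)$, the five points $\gamma(t+2\pi k/5)$ form a regular pentagram on the great circle
$$
C_t=\{(e^{i\theta}z,e^{-i\theta}w)\mid\theta\in\RR\}.
$$

\begin{theo}\label{upper}
We have $\cosh\rho(K_0)=2+\sqrt5$. Hence $K_0$ has the least modulus among all non-trivial knots.
\end{theo}

We first reduce the theorem to an algebraic inequality. The chords of $K_0$ satisfy
\begin{equation}\label{chord}
|\gamma(t+\theta)-\gamma(t)|^2=\tfrac25(5-3\cos2\theta-2\cos3\theta)=\tfrac45F(\cos\theta),
\end{equation}
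where $F(c)=(1-c)(4c^2+7c+4)$. The critical points and critical values of $F$ are
$$
c_+=\cos\frac{2\pi}5=\frac{\sqrt5-1}4,\qquad F_+=\frac{25+5\sqrt5}8=4.522\ldots,
$$
$$
c_-=\cos\frac{4\pi}5=-\frac{\sqrt5+1}4,\qquad F_-=\frac{25-5\sqrt5}8=1.727\ldots
$$
Here $F_+=\ph^2F_-$ is the maximum of $F$ on $[-1,1]$, and $F_-$ is its minimum on $[-1,0]$. Put
$$
\omega(\sigma,\ell)=\sqrt{15\left(\sigma^2-\tfrac14\right)^2+\left(\tfrac{15}4-\ell^2\right)^2},\qquad
D(X,Y)=|X-Y|\,\omega(X+Y,X-Y).
$$
Then
\begin{equation}\label{product}
D(\cos\alpha,\cos\beta)^2=F(\cos(\alpha+\beta))\,F(\cos(\alpha-\beta)).
\end{equation}
To check this, put $X=\cos\alpha$ and $Y=\cos\beta$. The numbers $\cos(\alpha\pm\beta)$ have sum $2XY$ and product $X^2+Y^2-1$. So the two factors $1-c$ have product $(X-Y)^2$, and the two factors $4c^2+7c+4$ have product
$$
15(X+Y)^4+(X-Y)^4-15(X^2+Y^2)+15=\omega(X+Y,X-Y)^2.
$$
For $X,Y\in[-1,1]$, formula (\ref{product}) and $F(-1)=2$ give
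\begin{equation}\label{easy}
D(1,Y)=F(Y),\qquad D(X,Y)\le F_+,\qquad D(X,-X)\le\sqrt{2F_+}<3.01.
\end{equation}

\begin{lemm}\label{three}
If $1\ge X>Y>Z\ge-1$, then
$$
D(X,Y)+D(Y,Z)\le\ph^3D(X,Z).
$$
Equality holds exactly when $(X,Y,Z)$ is $(1,c_+,c_-)$ or $(-c_-,-c_+,-1)$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $t_1<t_2<t_3<t_4<t_1+2\pi$. After a translation we may write
$$
(t_1,t_2,t_3,t_4)=(-a,\ m-b,\ a,\ m+b),\qquad |a-b|<m<a+b<2\pi-m.
$$
Put $X=\cos(a-b)$, $Y=\cos m$ and $Z=\cos(a+b)$, so that $X>Y>Z$. By (\ref{chord}) and (\ref{product}),
\begin{equation}\label{ratio}
\lambda(\gamma(t_1),\gamma(t_2),\gamma(t_3),\gamma(t_4))=\frac{D(X,Y)+D(Y,Z)}{D(X,Z)}.
\end{equation}
By Lemma \ref{three} this is at most $\ph^3$. Equality holds exactly when three of the four gaps between the $t_i$ are $2\pi/5$ and the remaining one is $4\pi/5$. We conclude by Proposition \ref{ptolemy} and Theorem \ref{lower}.
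\end{proof}

\begin{proof}[Proof of Lemma \ref{three}]
Put $\ell_1=X-Y$, $\ell_2=Y-Z$, $\ell=\ell_1+\ell_2$ and $\sigma=X+Z$. Then $D(X,Z)=\ell\,\omega(\sigma,\ell)$, and the left-hand side is
$$
N(\sigma)=\ell_1\,\omega(\sigma+\ell_2,\ell_1)+\ell_2\,\omega(\sigma-\ell_1,\ell_2).
$$
The statement is invariant under the symmetry $(X,Y,Z)\mapsto(-Z,-Y,-X)$. Recall that $\ph^3=4.236\ldots$

\smallskip
{\it Case 1: $\ell\le1$.} The numbers $\sigma$, $\sigma+\ell_2$ and $\sigma-\ell_1$ lie in $[-2,2]$. Since $\omega$ is the norm of a vector of $\RR^2$, the triangle inequality gives
$$
\omega(\sigma+\ell_2,\ell_1)\le\omega(\sigma,\ell)+4\sqrt{15}\,\ell_2+1,\qquad
\omega(\sigma-\ell_1,\ell_2)\le\omega(\sigma,\ell)+4\sqrt{15}\,\ell_1+1.
$$
As $\ell_1\ell_2\le\ell/4$ and $\omega(\sigma,\ell)\ge11/4$, we obtain
$$
\frac{N(\sigma)}{D(X,Z)}\le1+\frac4{11}\left(2\sqrt{15}+1\right)<4.19.
$$

{\it Case 2: $1\le\ell\le3/2$.} Here $D(X,Z)\ge\ell(\frac{15}4-\ell^2)\ge\frac94$, and $N(\sigma)\le2F_+$ by (\ref{easy}). The quotient is less than $4.03$.

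\smallskip
{\it Case 3: $\ell\ge3/2$.} Fix $\ell_1$ and $\ell_2$, and let $\sigma$ vary over its whole range
$$
I=[\ell-2,\,2-\ell]\subset\left[-\tfrac12,\tfrac12\right].
$$
As a function of its first variable, $\omega$ is even, strictly decreasing on $[0,\frac12]$, and strictly increasing and strictly convex on $[\frac12,\infty)$. Hence
$$
D(X,Z)\ge D(1,1-\ell)=F(1-\ell)\ge F_-,
$$
and the first inequality is strict in the interior of $I$. It is therefore enough to prove $\max_IN\le\ph^3F(1-\ell)$, and equality in the lemma is possible only at an end point of $I$.

At an end point we may assume by symmetry that $X=1$ and $Z=1-\ell\le-\frac12$. The inequality, with its equality case, is then Lemma \ref{two} of the appendix.

Suppose now that $N$ attains its maximum at an interior point $\sigma$. Put $\sigma_1=\sigma+\ell_2$ and $\sigma_2=\sigma-\ell_1$. If $\sigma_1>\frac12$ and $\sigma_2<-\frac12$, then $N$ is strictly convex near $\sigma$, which is impossible. By symmetry we may thus assume $\sigma_2\ge-\frac12$. Then $\sigma_1=\sigma_2+\ell\ge1$. If $\sigma_2<0$, both terms of $N$ increase to the right of $\sigma$, which is again impossible. So $\sigma_2\ge0$. Since $\ell_1+\sigma_2=\sigma\le\frac12$, both $\ell_1$ and $\sigma_2$ lie in $[0,\frac12]$. Using $1\le\sigma_1\le2-\ell_1$ and (\ref{easy}), we get
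$$
\ell_1\,\omega(\sigma_1,\ell_1)\le F(1-\ell_1)\le F\left(\tfrac12\right)=4.25,\qquad
\ell_2\,\omega(\sigma_2,\ell_2)\le\ell_2\,\omega(0,\ell_2)<3.01.
$$
Hence $\max_IN<7.26$, whereas $\ph^3F_->7.31$.
\end{proof}

\subsection{Other minimizers.}

The analogue for knots of Moniot's uniqueness theorem \cite{Mo} is false. We shall use the following remark. If an embedding is perturbed slightly in the $C^1$ topology, all its chords, and hence all its Ptolemy ratios, are multiplied by factors uniformly close to $1$.

Let $R_\alpha(z,w)=(z\cos\alpha+w\sin\alpha,\ -z\sin\alpha+w\cos\alpha)$, a rotation of $S^3$.

\begin{prop}\label{flex}
Let $\beta$ be a smooth function of period $2\pi/5$. For all sufficiently small $\ep$, the trefoil $\gamma_\ep(t)=R_{\ep\beta(t)}\gamma(t)$ has modulus $\rho_0$. If $\beta$ vanishes on an interval but not identically, and $\ep\ne0$ is small, this trefoil is not a conformal image of $K_0$.
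\end{prop}

\begin{proof}
Let $\Lambda_\ep(t_1,\dots,t_4)$ be the Ptolemy ratio of the points $\gamma_\ep(t_i)$. Let $\Gamma$ be the compact set of 4-tuples on which $\Lambda_0=\ph^3$.

Outside any neighborhood of $\Gamma$ the function $\Lambda_0$ is bounded away from $\ph^3$. In Cases 1 and 2 above this is explicit. In Case 3 it follows by compactness, because (\ref{ratio}) extends continuously by the value $1$ to $Y=X$ and $Y=Z$. By the remark, $\Lambda_\ep<\ph^3$ outside that neighborhood when $\ep$ is small.

On $\Gamma$ the four points belong to a rotated regular pentagram, so $\Lambda_\ep=\ph^3$. At a point $(z,w)$ of $K_0\cap C_t$, the plane of $C_t$ is spanned by $(z,w)$ and $(iz,-iw)$. The tangent vector $(2iz,3iw)$ of $K_0$ is orthogonal to this plane, since $2|z|^2=3|w|^2$. So is the generator $(w,-z)$ of the rotations $R_\alpha$. Thus at each of the four points $\gamma_\ep'$ is orthogonal to the plane of the rotated circle. All six distances are therefore stationary, and $d\Lambda_\ep=0$ on $\Gamma$.

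Near $\Gamma$, after a cyclic permutation, write the first three gaps as $\frac{2\pi}5+a$, $\frac{2\pi}5+b$ and $\frac{2\pi}5+c$. By (\ref{chord}), the logarithm of the chord has first derivative $0$ at $\theta=2\pi/5$ and $\theta=4\pi/5$, and second derivative $-3/\sqrt5$ and $3/\sqrt5$ respectively. Hence, to second order, $\log\Lambda_0=3\log\ph-\frac3{2\sqrt5}Q$, where
$$
Q=\ph^{-1}(a^2+c^2)+\ph^{-2}\bigl(b^2-(a+b+c)^2\bigr)+(a+b)^2+(b+c)^2.
$$
By the Cauchy--Schwarz inequality, $(a+b+c)^2\le a^2+c^2+(a+b)^2+(b+c)^2$, so $Q$ is positive definite. Consequently, for small $\ep$, the function $\Lambda_\ep$ is concave in $(a,b,c)$ on a fixed ball about $0$, for every $t_1$. It is critical at $0$, so it is at most $\ph^3$ on this ball. This proves the first assertion.

For the second, note that $\gamma_\ep$ shares an arc with $K_0$. It also leaves the torus $|z|^2=3/5$, because the derivative of $|z|^2$ with respect to $\ep$ at $\ep=0$ is $\frac{2\sqrt6}5\beta(t)\cos t$. But a conformal image of $K_0$ is real analytic, and would coincide with $K_0$ if they shared an arc.
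\end{proof}

\subsection{Connected sums.}

Langevin and O'Hara asked whether $\rho([K_1\sharp K_2])$ is the larger of $\rho([K_1])$ and $\rho([K_2])$. One inequality always holds, and Theorem \ref{lower} gives the other for trefoils.

\begin{prop}\label{sum}
We have $\rho([K_1\sharp K_2])\le\max\{\rho([K_1]),\rho([K_2])\}$.
\end{prop}

\begin{proof}
By the remark of the previous subsection, we can choose representatives of nearly least modulus that contain a circular arc. Send an interior point of this arc to $\infty$. After a similarity, $K_i$ is parametrized by $f_i:\RR\to\RR^3$, with $f_i(t)=te$ for $|t|\ge1$ and $|f_i(t)|<1$ for $|t|<1$, where $e$ is a fixed unit vector. For large $L$ put
$$
f(t)=f_1(t)\quad(t\le L/2),\qquad f(t)=Le+f_2(t-L)\quad(t\ge L/2).
$$
This represents $K_1\sharp K_2$.

Put $J_1=[-\sqrt L,\sqrt L]$ and $J_2=L+J_1$. If $s$ and $t$ do not lie in the same $J_i$, then $|f(s)-f(t)|=(1+o(1))|s-t|$, uniformly as $L\to\infty$. The same holds for $f_1$ unless $s,t\in J_1$, and for $f_2(\cdot-L)$ unless $s,t\in J_2$.

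Let $t_1<t_2<t_3<t_4$. If $J_2$ contains at most one $t_i$, the Ptolemy ratio for $f$ is $1+o(1)$ times that for $f_1$. If $J_1$ contains at most one $t_i$, it is $1+o(1)$ times that for $f_2(\cdot-L)$. Otherwise $t_1,t_2\in J_1$ and $t_3,t_4\in J_2$, and the ratio is $1+o(1)$. The 4-tuples containing $\infty$ are limits of these. Now apply Proposition \ref{ptolemy}.
\end{proof}

\begin{coro}
If $K$ is a connected sum of one or more trefoils, each of either handedness, then $\rho([K])=\rho_0$.
\end{coro}

We leave open the reverse inequality in Proposition \ref{sum} for general knots, the least value of the measure of acyclicity, and the following question.

\begin{ques}
Is every non-trivial knot of modulus exactly $\rho_0$ a trefoil?
\end{ques}

\section{Appendix.}

\subsection{An inequality in two variables.}

We keep the notation of subsection 5.1.

\begin{lemm}\label{two}
If $-1\le Z\le-\frac12$ and $Z\le Y\le1$, then
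$$
F(Y)+D(Y,Z)\le\ph^3F(Z),
$$
with equality exactly when $(Y,Z)=(c_+,c_-)$.
\end{lemm}

\begin{proof}
Put $\kappa=\sqrt5/4$ and $u=4\kappa^3$. Write $Y=c_+-\kappa x$ and $Z=c_--\kappa y$, so that
$$
-0.553<y\le y_1:=3/\sqrt5-1=0.3416\ldots
$$
Expanding the cubic $F$ at its critical points gives
$$
F(Y)=F_+-ux^2(3-x),\qquad F(Z)=F_-+uy^2(3+y).
$$
Also $\ph^3F_--F_+=4u$. So we have to prove
$$
D(Y,Z)\le u(4+U+V),\qquad\text{where}\quad U=x^2(3-x),\quad V=\ph^3y^2(3+y).
$$
At $x=y=0$ both sides equal $4u$.

We have $Y-Z=\kappa(2-x+y)$ and $Y+Z=-\frac12-\kappa(x+y)$. Moreover $|\ell(\frac{15}4-\ell^2)|\le4u$ for $0\le\ell\le2$. The definition of $D$ therefore gives
$$
D(Y,Z)^2\le u^2\bigl(16+3J^2(x+y)^2\bigr),\qquad J=(2-x+y)\bigl(1+\kappa(x+y)\bigr).
$$
It suffices to show that $U,V\ge0$ and that, for $(x,y)\ne(0,0)$,
\begin{equation}\label{goal}
3J^2(x+y)^2<(U+V)(8+U+V).
\end{equation}

Both factors of $J$ are non-negative, because $Y\ge Z$ and $Y+Z\le\frac12$. With $p=1+2/\sqrt5$ and $q=1-2/\sqrt5$ we have
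$$
J=\kappa\bigl((p+y)^2-(x-q)^2\bigr).
$$
Hence $|x-q|\le p+y\le\sqrt5$. In particular $x<3$, so $U,V\ge0$, and $U+V>0$ unless $x=y=0$. Furthermore
$$
0\le J\le\kappa(p+y)^2\theta,\qquad\text{where}\quad\theta=1-\tfrac15(x-q)^2\in[0,1].
$$

The function $\theta^2/(3-x)$ vanishes at both ends of the interval $|x-q|\le\sqrt5$. Its only interior critical point is $x=q+w$, where $w=0.4954\ldots$ is the smaller root of $3w^2-4(3-q)w+5$. Its value there is $0.3769\ldots$, so $\theta^2x^2\le0.378\,U$. By the Cauchy--Schwarz inequality,
$$
\theta^2(x+y)^2\le\left(\sqrt{0.378\,U}+|y|\right)^2\le G(y)\,\bigl(U(8+2V)+V(8+V)\bigr),
$$
where
$$
G(y)=\frac{0.378}{8+2V}+\frac1{\ph^3(3+y)(8+V)}.
$$
Now $U(8+2V)+V(8+V)\le(U+V)(8+U+V)$ and $3\kappa^2=15/16$. So (\ref{goal}) follows from the inequality in one variable
\begin{equation}\label{last}
\tfrac{15}{16}(p+y)^4G(y)<1.
\end{equation}

For $y\le0$ we have $(p+y)^4\le12.88$ and $G(y)\le(0.378+0.097)/8$. The left-hand side of (\ref{last}) is then less than $0.72$.

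For $0\le y\le y_1$ we have $V\le1.66$, so $(8+2V)/(8+V)\le1.172$, and
$$
\frac{15}{16}\,G(y)\le\frac{15}{16}\cdot\frac{0.378+0.0787\cdot1.172}{8+2V}<\frac{0.441}{8+2V}.
$$
Since $p^4<12.88$ and $(p+y_1)^4=25$, convexity gives $(p+y)^4\le12.88+35.5\,y$. Also $2V\ge25.4\,y^2+8.4\,y^3$, and $y^3\ge0.27\,y-0.054$ by the tangent line at $y=0.3$. Therefore
$$
8+2V-0.441\,(p+y)^4\ge25.4\,y^2-13.4\,y+1.86>0,
$$
the discriminant being negative. This proves (\ref{last}).
\end{proof}

\end{document}
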